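\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\KL}{\mathbf{D}}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\gain}{gain}
\newcommand{\eps}{\varepsilon}
\let\le\leqslant
\let\ge\geqslant

\title{The cost of faithfulness in universal graphs and posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every class of graphs has induced-universal graphs on $2^{n/2+o(n)}$ vertices, and Bonamy, Esperet, Groenland and Scott found the optimal exponent for each hereditary class. We show that exponential size is almost never enough if the universal graph must itself belong to the class. For all but finitely many graphs $H$, an $H$-free graph containing all $n$-vertex $H$-free graphs as induced subgraphs has more than $2^{n^{1.07}}$ vertices when $n$ is large. A superexponential lower bound already holds for $H=K_{58}$. In contrast, for triangle-free graphs and for posets of height three we construct universal objects inside the class of the optimal size $2^{n/4+o(n)}$. We also give a hereditary class of posets with comparability labels of $2\log n+O(1)$ bits whose universal posets need $2^{n^{1/6-o(1)}}$ elements.
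\end{abstract}

\section{Introduction}

An adjacency labelling scheme gives each vertex of a graph a short string, in such a way that two strings suffice to tell whether their vertices are adjacent. Running the decoder on all pairs of strings produces one large graph, in which every graph handled by the scheme appears as an induced subgraph~\cite{KNR}. This large graph need not resemble the graphs it represents, since strings taken from different inputs may decode to a configuration that no input contains. We study how much it costs to rule this out.

A graph $U$ is \emph{$n$-universal} for a class $\mathcal G$ if every $n$-vertex graph of $\mathcal G$ is an induced subgraph of $U$. It is \emph{faithful} if moreover $U\in\mathcal G$. Without the second requirement, the dense case is well understood. Moon~\cite{Moon} showed that $2^{n/2+o(n)}$ vertices suffice for the class of all graphs (see~\cite{Alon} for the precise asymptotics). Bonamy, Esperet, Groenland and Scott~\cite{BEGS} proved that a hereditary class with $2^{n\mu(n)}$ graphs on $n$ vertices has $n$-universal graphs on $2^{\mu(n)+o(n)}$ vertices, which matches the counting bound.

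Call a graph \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. The class of $H$-free graphs always has faithful $n$-universal graphs on $2^{O(n^2)}$ vertices: take the disjoint union of its $n$-vertex members if $H$ is connected, and their join otherwise. One might hope to bring this down to the counting bound, or at least to $2^{O(n)}$, which would let each vertex store its whole neighbourhood. Our main result says that this is impossible, with finitely many exceptions.

\begin{theorem}\label{thm:main}
Let $0<c<1/13$. For all but finitely many graphs $H$, and all $n\ge n_0(H,c)$, every faithful $n$-universal graph for the class of $H$-free graphs has more than $2^{n^{1+c}}$ vertices.
\end{theorem}

In terms of labelling schemes, if every set of admissible labels has to decode to an $H$-free graph, then some labels need about $n^{1+c}$ bits. Theorem~\ref{thm:main} is deduced from a statement about cliques, in which homomorphisms replace embeddings and the clique number of the target may be any constant.

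\begin{theorem}\label{thm:clique}
Let $s\ge r\ge58$, let $0<c<\frac{r-57}{13(r-1)}$, and let $n$ be sufficiently large. If a graph $U$ has at most $2^{n^{1+c}}$ vertices and every $n$-vertex $K_r$-free graph has a homomorphism to $U$, then $U$ contains $K_s$.
\end{theorem}

Faithful targets for homomorphisms were constructed by H\"aggkvist and Hell~\cite{HH93} for graphs of bounded degree. Bastide, Esperet, Groenland, Hilaire, Rambaud and Wesolek~\cite{Faithful} studied faithful universal graphs for minor-closed classes, and showed that planar graphs have none of polynomial size. We are not aware of an earlier superexponential lower bound for $K_r$-free graphs.

There is no obstruction in the infinite setting, where Henson~\cite{Henson} constructed a countable $K_r$-free graph containing all countable $K_r$-free graphs. His graph has the \emph{$k$-extension property} for every $k$: for any disjoint sets $A,B$ with $|A\cup B|\le k$ and no $K_{r-1}$ in $A$, some further vertex is adjacent to all of $A$ and to none of $B$. Whether finite $K_r$-free graphs can have this property for large $k$ is a long-standing question (see Cherlin~\cite{Cherlin}). Such graphs are $k$-universal, so for $r\ge58$ their size would have to be superexponential in $k$.

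Some lower bound on $r$ is necessary, as faithfulness is asymptotically free for $r=3$.

\begin{theorem}\label{thm:triangle}
The smallest faithful $n$-universal graph for the class of triangle-free graphs has $2^{n/4+o(n)}$ vertices.
\end{theorem}

\subsubsection*{Universal posets}

Hamkins~\cite{Hamkins} asked for the minimum size of a poset containing all $n$-element posets as induced subposets. Counting gives the lower bound $2^{n/4-o(n)}$, and posets do have comparability labels of $n/4+o(n)$ bits~\cite{BEGS}. A matching upper bound was announced in an early version of~\cite{BEGS} and later withdrawn, because the decoder need not be transitive on the set of all labels. Since then, Bastide, Groenland and Nenadov~\cite{BGN} obtained $2^{2n/3+o(n)}$, and Balogh, Garcia and Sales~\cite{BGS} obtained $2^{n/2+o(n)}$.

We do not determine the exponent for all posets. Theorem~\ref{thm:triangle} determines it for posets of height at most three, that is, with no chain of four elements.

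\begin{corollary}\label{cor:height}
The smallest poset containing all $n$-element posets of height at most three has $2^{n/4+o(n)}$ elements.
\end{corollary}

We also show that the withdrawn step cannot be repaired by a general conversion of labelling schemes into universal posets, even with a polynomial loss in the label length.\footnote{All logarithms are in base $2$.}

\begin{theorem}\label{thm:poset}
There is a hereditary class $\mathcal P$ of posets of height at most three with a comparability labelling scheme using $2\log n+O(1)$ bits per element, such that every poset containing all $n$-element members of $\mathcal P$ has at least $2^{n^{1/6-o(1)}}$ elements.
\end{theorem}

\subsubsection*{Method}

To prove Theorem~\ref{thm:clique}, we map a random $K_r$-free graph to $U$ and assemble a clique from labels that come from different samples of the graph. If labels were very short, we could condition on a few of them to make the others nearly independent, and independent samples would then be adjacent in $U$. This is how Theorem~\ref{thm:poset} is proved. It cannot work for labels of more than $n$ bits, since each pair of adjacent vertices then has room for a shared secret of its own.

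We therefore split the dependence between the two ends of an edge into two parts. The part that can be removed by revealing a short string is made explicit, as a \emph{key}. We arrange that the keys around a vertex are nearly independent, so that they can be chosen freely on the edges of a clique. The remaining dependence may confine the two labels to an extremely sparse bipartite graph, but this graph is pseudorandom, and a counting lemma of Kelley--Meka type finds the clique.

\paragraph{Organisation of the paper}
Section~\ref{sec:prelim} contains the tools from information theory and the counting lemma. Theorems~\ref{thm:clique} and~\ref{thm:main} are proved in Section~\ref{sec:main}. Section~\ref{sec:posets} deals with triangle-free graphs and posets, and Section~\ref{sec:ccl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Asymptotic notation refers to $n\to\infty$, possibly along a subsequence. A quantity is \emph{negligible} if it is $O(n^{-\sigma})$ for some constant $\sigma>0$.

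\subsection{Entropy and Divergence}

All random variables take finitely many values. We write $\Ent$, $\I$ and $\KL$ for entropy, mutual information and Kullback--Leibler divergence, and refer to~\cite{CT} for their basic properties. A variable is \emph{generated from} $X$ if it is a function of $X$ and of fresh randomness. The rule that generates it is a \emph{channel}.

Two laws are \emph{close} if their total variation distance is negligible. By Pinsker's inequality, a negligible divergence implies closeness. The laws of two pairs are close if and only if their first marginals are close and the conditional laws of their second coordinates are close on average. Unless stated otherwise, conditional laws on null events are defined arbitrarily.

The following three identities come from the chain rule. In the first, $M$ is assumed to be conditionally independent of $Y$ given $(X,V)$.
\begin{align}
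\I(X;Y\mid V,M)&=\I(X;Y\mid V)-\I(M;Y\mid V),\label{eq:local}\\
\I(X;Y)-\I(X;Y\mid V)&=\I(V;X)+\I(V;Y)-\I(V;X,Y),\label{eq:inter}\\
\E\,\KL\big(\law(X\mid V)\,\|\,\pi\big)&=\KL\big(\law(X)\,\|\,\pi\big)+\I(X;V).\label{eq:cond}
\end{align}
The negative terms in the sum defining a divergence add up to at least $-1$. Hence
\begin{equation}\label{eq:plus}
\E_\nu\max\{0,\log(\nu/\pi)\}\le\KL(\nu\|\pi)+1,
\end{equation}
and consequently
\begin{equation}\label{eq:tilt}
\KL(\nu'\|\pi)\le\log\beta+\beta\big(\KL(\nu\|\pi)+1\big)\qquad\text{whenever }\nu'\le\beta\nu\text{ pointwise}.
\end{equation}

The next lemma is a variational form of the pinning lemma~\cite{Montanari,RT}. Its conclusion is a strong data processing inequality in the sense of Ahlswede and G\'acs~\cite{AG}.

\begin{lemma}\label{lem:pin}
Let $\Omega$ be an event of positive probability in a finite probability space with measure $\rho_0$, and let $\theta>0$. Fix a channel that generates, from each $G\in\Omega$, an element $Z$ of a fixed set of size at most $2^h$. Then there is a law $\rho$ on $\Omega$ with $\KL(\rho\|\rho_0)\le h/\theta+\log(1/\rho_0(\Omega))$ such that, when $G$ has law $\rho$,
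\[
\I(M;Z)\le\theta\,\I(M;G)
\]
for every $M$ that is conditionally independent of $Z$ given $G$.
\end{lemma}

\begin{proof}
Let $\rho$ minimise $\Phi(\rho)=\Ent(Z)+\theta\KL(\rho\|\rho_0)$ over the laws of $G$ on $\Omega$. Comparing it with $\rho_0$ conditioned on $\Omega$ gives the first bound. By minimality and~\eqref{eq:cond},
$\Phi(\rho)\le\E\,\Phi(\law(G\mid M))=\Phi(\rho)-\I(M;Z)+\theta\I(M;G)$.
\end{proof}

\subsection{Random Neighbourhoods}

Let $\Bin(T,p)$ be the law of the subset of $T$ that contains each element independently with probability $p$. Each pair of vertices concerns two neighbourhoods, so Shearer's inequality~\cite{CGFS} gives $\sum_x\Ent(N_G(x))\ge2\Ent(G)$ for any random graph $G$ on $[n]$. Equivalently,
\begin{equation}\label{eq:shearer}
\sum_{x\in[n]}\KL\big(\law(N_G(x))\,\|\,\Bin([n]\setminus\{x\},p)\big)\le2\,\KL\big(\law(G)\,\|\,G(n,p)\big).
\end{equation}
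We will combine this with the following lemma to show that a random neighbour is hard to predict.

\begin{lemma}\label{lem:sample}
Let $V$ be a random variable that determines a set $T$ with $|T|\ge n_0$. Let $S\subseteq T$ and $z\in S$ be random. Suppose that, given $(V,S)$, each value of $z$ has probability at most $(1+\delta)/(p|T|)$, and let $d=\E\,\KL(\law(S\mid V)\,\|\,\Bin(T,p))$. If $\delta$ and $d/(pn_0)$ are negligible, then $\law(z\mid V)$ is close on average to the uniform law on $T$.
\end{lemma}

\begin{proof}
Fix a value of $V$, let $d'$ be the corresponding divergence, and let $q_u$ be the conditional probability that $u\in S$. Divergence from a product measure is superadditive over the coordinates and dominates the squared Hellinger distance, so $\sum_u(\sqrt{q_u}-\sqrt p)^2\le d'$. By Cauchy--Schwarz, $\sum_u|q_u-p|\le d'+2\sqrt{p|T|d'}$. The probability that $z=u$ is at most $(1+\delta)q_u/(p|T|)$, so the distance to the uniform law is at most
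\[
\delta+(1+\delta)\Big(\frac{d'}{pn_0}+2\sqrt{\frac{d'}{pn_0}}\Big).
\]
It remains to average over $V$ and use concavity.
\end{proof}

\subsection{Spread Functions}

Fix a parameter $C=C(n)\to\infty$. Given finite probability spaces $(\Sigma_1,\mu_1)$ and $(\Sigma_2,\mu_2)$, we call a function $f$ on $\Sigma_1\times\Sigma_2$ \emph{spread} if $0\le f\le2^{O(C)}$, $\E f\ge1-o(1)$, and
\begin{equation}\label{eq:spread}
\E\big[f(u,v)g(u)h(v)\big]\le\E g\cdot\E h+2^{-\omega(C^2)}
\end{equation}
uniformly over all $g,h$ with values in $[0,1]$. Here expectations are taken with respect to the product measure, and all objects depend on $n$. By bilinearity, it suffices to check~\eqref{eq:spread} for indicator functions.

The next lemma is a version of the counting lemma of Filmus, Hatami, Hosseini and Kelman~\cite{FHHK}, which builds on work of Kelley and Meka~\cite{KM} and of Kelley, Lovett and Meka~\cite{KLM}. We include a proof of the form we need, based on their ideas.

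\begin{lemma}\label{lem:count}
Let $s$ be fixed, let $(\Sigma_i,\mu_i)$ for $i\in[s]$ be finite probability spaces, and let $f_{ij}$ be a spread function on $\Sigma_i\times\Sigma_j$ for all $i<j$. If $n$ is large, then there are points $u_i$ in the supports of the $\mu_i$ with $f_{ij}(u_i,u_j)>0$ for all $i<j$.
\end{lemma}

\begin{proof}
We start with two remarks. First, let $f$ be spread and let $d(u)=\E_vf(u,v)$. Then~\eqref{eq:spread} gives $\E\max\{0,d-1\}=o(1)$, so $\E|d-1|=o(1)$. The same holds with the two sides exchanged.

Second, attach to each edge of a simple graph with $e=O(C)$ edges a function with values in $[0,2^{O(C)}]$ that satisfies~\eqref{eq:spread} with $\beta\,\E g\,\E h$ in place of $\E g\,\E h$, where $1\le\beta\le2$. Then the product of these functions has expectation at most $\beta^e+o(1)$. Indeed, if all variables except the ends $u,v$ of one edge are fixed, then the other factors have the form $g(u)h(v)$ with $g,h\le2^{O(C^2)}$. So the edges can be removed one at a time.

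We now show that any three of the functions that form a triangle satisfy
\begin{equation}\label{eq:triangle}
\E[f_{12}f_{13}f_{23}]\ge1-o(1).
\end{equation}
For $i=1,2$, call $u\in\Sigma_i$ \emph{good} if $\E_wf_{i3}(u,w)\ge1-\eta$, where $\eta\to0$ so slowly that the good points have measure $1-o(1)$. Put $F_i(u,w)=f_{i3}(u,w)/\E_{w'}f_{i3}(u,w')$ if $u$ is good, and $F_i(u,w)=1$ otherwise. The rows of $F_i$ have mean one, and the second remark applies to $F_i$ with $\beta=1/(1-\eta)$. For $u\in\Sigma_i$ and $v\in\Sigma_j$, let
\[
\Delta_{ij}(u,v)=\E_w\big[(F_i(u,w)-1)(F_j(v,w)-1)\big]=\E_w\big[F_i(u,w)F_j(v,w)\big]-1.
\]
For any $k$ we have $\E\Delta_{ij}^k=\E[\phi_i\phi_j]$, where $\phi_i(w_1,\dots,w_k)=\E_u\prod_l(F_i(u,w_l)-1)$. Thus all moments of $\Delta_{ii}$ are non-negative, and $(\E\Delta_{12}^k)^2\le\E\Delta_{11}^k\cdot\E\Delta_{22}^k$.

Take $k=2\lceil C\rceil$ and any fixed positive integer $q$. The second remark, applied to $K_{2,qk}$, gives
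\[
q^k\,\E\Delta_{ii}^k\le\binom{qk}{k}\E\Delta_{ii}^k\le\E(1+\Delta_{ii})^{qk}\le\beta^{2qk}+o(1).
\]
So $\|\Delta_{ii}\|_k\le(1+o(1))/q$. As $q$ is arbitrary, $\|\Delta_{12}\|_k=o(1)$. By H\"older's inequality,
\[
\E\big[f_{12}|\Delta_{12}|\big]\le(\E f_{12})^{1-1/k}\,2^{O(C)/k}\,\|\Delta_{12}\|_k=o(1).
\]
If $u$ and $v$ are good, then $\E_w[f_{13}(u,w)f_{23}(v,w)]\ge(1-\eta)^2(1+\Delta_{12}(u,v))$. By~\eqref{eq:spread}, the other pairs contribute $o(1)$ to $\E f_{12}$. This proves~\eqref{eq:triangle}.

We finish by induction on $s$, the case $s\le2$ being clear. For $w\in\Sigma_s$ and $i<j<s$, let
\[
d_i(w)=\E_uf_{is}(u,w),\qquad t_{ij}(w)=\E_{u,v}\big[f_{ij}(u,v)f_{is}(u,w)f_{js}(v,w)\big].
\]
By~\eqref{eq:spread} we have $t_{ij}\le d_id_j+o(1)$ pointwise. Also $\E[d_id_j]\le1+o(1)$ by the second remark, and $\E t_{ij}\ge1-o(1)$ by~\eqref{eq:triangle}. Hence $\E|t_{ij}-d_id_j|=o(1)$. With the first remark, this yields a point $w$ in the support of $\mu_s$ at which all $d_i$ and all $t_{ij}$ are $1+o(1)$. The functions $f_{ij}$ with $i<j<s$ are then spread with respect to the measures $f_{is}(\cdot,w)\mu_i/d_i(w)$, and the induction hypothesis applies.
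\end{proof}

Our spread functions will come from pairs whose dependence cannot be reduced by revealing a short string. Fix an integer $D=\omega(C^2)$. If $(X,Y)$ has law $\nu$, define
\[
\gain(\nu)=\max_V\big(\I(X;Y)-\I(X;Y\mid V)\big)\ge0,
\]
where $V$ ranges over the variables generated from $(X,Y)$ with values in $\{0,1,\dots,2^D\}$.

\begin{lemma}\label{lem:extract}
Let $(X,Y)$ have law $\nu$, with marginals $\nu_1,\nu_2$ at total variation distance $o(1)$ from $\mu_1,\mu_2$. If $\I(X;Y)=o(C)$ and $\gain(\nu)=o(1)$, then some function that vanishes outside the support of $\nu$ is spread with respect to $\mu_1,\mu_2$.
\end{lemma}

\begin{proof}
Choose a positive $\eta=o(1)$ such that $\gain(\nu)\le\eta^3$ and both distances are at most $\eta^2$. As long as possible, pick a rectangle $A\times B$ whose remaining pairs have $\nu$-mass more than $(1+\eta)\nu_1(A)\nu_2(B)+2^{-D}$, and delete these pairs. There are at most $2^D$ steps. Let $m$ be the total deleted mass.

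Let $\tau=\eta/4$. If $(X,Y)$ was deleted at step $k$, set $V=k$ with probability $\tau$. In all other cases set $V=0$. Writing $\nu^k$ for the law of $(X,Y)$ given $V=k$, we obtain from~\eqref{eq:inter} that
\[
\gain(\nu)\ge\sum_k\Pr(V=k)\big(\KL(\nu^k_1\|\nu_1)+\KL(\nu^k_2\|\nu_2)-\KL(\nu^k\|\nu)\big).
\]
If step $k\ge1$ deleted mass $m_k$ from $A\times B$, then the bracket is at least $\log\frac{m_k}{\nu_1(A)\nu_2(B)}\ge\log(1+\eta)\ge\eta$. For $k=0$, bounding the divergence by twice the $\chi^2$-divergence gives
\[
\Pr(V=0)\,\KL(\nu^0\|\nu)\le\frac{2\tau^2m(1-m)}{1-\tau m}\le2\tau^2m.
\]
Thus $\eta^3\ge m(\tau\eta-2\tau^2)=m\eta^2/8$, and $m\le8\eta$.

Delete also the pairs with $\nu(u,v)>2^C\nu_1(u)\nu_2(v)$, which have mass $o(1)$ by~\eqref{eq:plus}. Finally, delete the pairs with $\nu_1(u)>(1+\eta)\mu_1(u)$ or $\nu_2(v)>(1+\eta)\mu_2(v)$, which have mass at most $4\eta$. Put $f(u,v)=(1+\eta)^{-3}\nu(u,v)/(\mu_1(u)\mu_2(v))$ on the remaining pairs of the support of $\nu$, and $f=0$ elsewhere. Then $f\le2^C$ and $\E f\ge1-o(1)$, and the stopping rule gives $\E[f1_{A\times B}]\le\mu_1(A)\mu_2(B)+2^{-D}$ for all $A,B$.
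\end{proof}

\section{Faithful Universal Graphs for Hereditary Classes}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Suppose that the hypothesis holds for graphs $U=U(n)$, for infinitely many $n$. We show that all but finitely many of these graphs contain $K_s$. By the assumption on $c$, there are constants $\gamma>2/(r-1)$ and $\eps>0$ with $13c+28\gamma+17\eps<1$. Set
\begin{gather*}
p=n^{-\gamma},\qquad \ell=n^{1+c},\qquad t=p^3n^{2-\eps},\qquad\theta=\ell/t,\qquad L=\lceil p^{-2}n^\eps\rceil,\\
C=n^{2c+4\gamma+2\eps},\qquad D=\lceil C^2n^\eps\rceil,\qquad a=C^{-2}n^{-2\eps},\qquad J=C/a,\qquad b=a/J.
\end{gather*}
Then $\ell\le t$, $\theta\ell/p=Cn^{-\eps}$ and $C/b=n^{12c+24\gamma+16\eps}$. It follows that
\begin{equation}\label{eq:negl}
aD,\qquad aL,\qquad\frac{\theta}{p}\cdot\frac Cb\qquad\text{and}\qquad\frac1{p^2n}\cdot\frac Cb\qquad\text{are negligible.}
\end{equation}

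\paragraph{A random edge.}
Partition $[n]$ into \emph{blocks} of size $L$ or $L+1$, and let $\delta=n^{-\eps/3}$. By the first moment method and Chernoff's bound, $G(n,p)$ has the following properties with probability $1-o(1)$.
\begin{itemize}
\item It is $K_r$-free.
\item Every vertex has $(1\pm\delta)pn$ neighbours.
\item Any two vertices have $(1\pm\delta)p^2L$ common neighbours in each block.
\end{itemize}
Choose $m$ such that the set $\Omega$ of graphs with these properties and exactly $m$ edges has probability at least $n^{-2}$. For each $G\in\Omega$, fix a homomorphism $\lambda_G$ from $G$ to $U$. The \emph{label} of a vertex $x$ of $G$ is the triple
\[
X_x=(x,\lambda_G(x),N_G(x)).
\]
There are at most $2^{3\ell}$ labels. Apply Lemma~\ref{lem:pin} to $Z=X_z$, where $z$ is uniform in $[n]$. From now on $G$ has the resulting law $\rho$, so that $\KL(\rho\|G(n,p))=O(t)$ and
\begin{equation}\label{eq:sdpi}
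\I(M;Z)\le\theta\,\I(M;G)
\end{equation}
whenever $M$ is generated from $G$ independently of $z$.

Let $(x,y)$ be uniform among the $2m$ ordered edges of $G$, and put $X=X_x$ and $Y=X_y$. The pair $(X,Y)$ is exchangeable, and given $X$, the vertex $y$ is uniform in $N_G(x)$. The laws of $X$ and $Z$ agree pointwise up to a factor $1+O(\delta)$.

By~\eqref{eq:sdpi}, the labels of two independent uniform vertices have mutual information at most $3\theta\ell$. The law of $(X,Y)$ is at most $n^2/(2m)=O(1/p)$ times their joint law. Mutual information is at most the divergence from any product measure, so~\eqref{eq:tilt} gives
\begin{equation}\label{eq:mi}
\I(X;Y)=O(\theta\ell/p)=O(Cn^{-\eps}).
\end{equation}

\paragraph{Types and keys.}
A \emph{summary} consists of two channels. The first generates from a label $X$ a \emph{type} $P$, which must determine the vertex $x$. Applied independently to $Y$, the same channel gives a type $Q$. The second generates a \emph{key} $W$ from $(X,P,Y,Q)$, and must be invariant under exchanging $(X,P)$ with $(Y,Q)$. The \emph{cost} of the summary is
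\begin{equation}\label{eq:cost}
\I(X;Y\mid P,Q,W)+a\,\I(W;X,Y\mid P,Q)+b\,\I(P;X).
\end{equation}
Fix a summary whose cost is within $b$ of the infimum. Taking $P=x$ and a constant key costs $O(Cn^{-\eps})$, by~\eqref{eq:local} and~\eqref{eq:mi}. Our summary therefore satisfies
\begin{equation}\label{eq:bounds}
\begin{gathered}
\I(X;Y\mid P,Q,W)=O(Cn^{-\eps}),\qquad\I(W;X,Y\mid P,Q)=O(Jn^{-\eps}),\\
\I(P;X)=O(C/b).
\end{gathered}
\end{equation}
For a fixed vertex $v$, let $\pi_v$ be the law of a type generated from $X_v$, and let $\pi=\frac1n\sum_v\pi_v$.

\begin{claim}\label{cl:types}
The law of $Q$ given $(X,P,y)$ is close on average to $\pi_y$, and the law of $(P,Q)$ is close to $\pi\otimes\pi$. The same holds for any other type channel with $\I(P;X)=O(C/b)$.
\end{claim}

\begin{proof}
For a fixed vertex $v$, let $Q_v$ be generated from $X_v$ by the type channel. By~\eqref{eq:sdpi},
\[
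\E\,\KL\big(\law(Q_v\mid Z)\,\|\,\pi_v\big)\le\theta\,\I(Q_v;X_v)\le\theta\,\E\,\KL\big(\law(Q_v\mid X_v)\,\|\,\law(P)\big).
\]
As $\law(Z)\le2\law(X)$, the average over $v$ of the right-hand side is at most $2\theta\I(P;X)$.

A label lists the neighbours of its vertex, and all graphs in $\Omega$ have $m$ edges. Hence, given $(X,P,y)$, the graph $G$ has the law $\rho$ conditioned only on the value of $X_x$. Moreover, the law of $(X,y)$ is at most $O(1/p)$ times that of $(Z,v)$ for an independent uniform $v$. Therefore
\[
\E\,\KL\big(\law(Q\mid X,P,y)\,\|\,\pi_y\big)=O\big(\theta C/(pb)\big),
\]
which is negligible by~\eqref{eq:negl}. This proves the first assertion.

The law of $P$ is close to $\pi$, so for the second assertion it remains to show that $y$ is nearly uniform given $P$. By~\eqref{eq:shearer}, \eqref{eq:tilt} and~\eqref{eq:cond},
\[
\E\,\KL\big(\law(N_G(x)\mid P)\,\|\,\Bin([n]\setminus\{x\},p)\big)=O(t/n+C/b).
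\]
This is a negligible fraction of $pn$, so Lemma~\ref{lem:sample} applies.
\end{proof}

Write $\kappa(P,Q)=\law(W\mid P,Q)$. This is symmetric in $P$ and $Q$, and we extend it symmetrically to all pairs of types. A \emph{blueprint} consists of independent types $P_1,\dots,P_s$ with law $\pi$, together with keys $W_{ij}=W_{ji}$ drawn independently from $\kappa(P_i,P_j)$. Its \emph{star at $i$} is the tuple $(P_i,(P_j,W_{ij})_{j\ne i})$. Our aim is to realise a typical blueprint by pairwise adjacent labels.

The \emph{star experiment} draws $(X,P)$, and then $s-1$ conditionally independent samples from $\law(Q,W\mid X,P)$. Its \emph{star} consists of $P$ and these samples.

\begin{claim}\label{cl:star}
The star of the star experiment is close in law to a star of a blueprint.
\end{claim}

\begin{proof}
Let $0\le k\le s-2$. Let $M$ consist of $k$ independent samples from $\law(Q,W\mid X,P)$, generated from $(X,P)$, and generate $M'$ from $(Y,Q)$ by the same channel. By~\eqref{eq:mi} and~\eqref{eq:bounds},
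\[
\I(M;X\mid P)\le k\,\I(Q,W;X\mid P)\le k\big(\I(X;Y)+\I(W;X,Y\mid P,Q)\big)=O(Jn^{-\eps}).
\]
Consider the summary with types $(P,M)$ and $(Q,M')$ and with key $W$. By~\eqref{eq:local}, the first term of~\eqref{eq:cost} does not increase, and the second decreases by $a\I(W;M,M'\mid P,Q)$. The third increases by $b\I(M;X\mid P)$. By the choice of our summary,
\[
\I(W;M\mid P,Q)\le\frac ba\big(1+O(Jn^{-\eps})\big)=O(n^{-\eps}).
\]
So the law of $W$ given $(P,M,Q)$ is close on average to $\kappa(P,Q)$. By Claim~\ref{cl:types} for the enlarged types, the law of $Q$ given $(P,M)$ is close on average to $\pi$. Since $(Q,W)$ is itself a $(k+1)$-st sample, the claim follows by induction on $k$.
\end{proof}

For a star $\sigma$, let $\mu_\sigma$ be the law of $X$ in the star experiment, given that the star is $\sigma$. It does not depend on the order of the $s-1$ samples.

\paragraph{The context of an edge.}
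We next surround the random edge by two stars with the same $s-2$ additional types. To be able to compare costs, we do this in such a way that the new keys can be regarded as parts of the types of $X$ and $Y$.

Let $\tilde\kappa(X,P,P')$ be the law of $W$ given $X$, $P$ and $Q=P'$, provided that this event has positive probability and that the law has divergence at most $J$ from $\kappa(P,P')$. Otherwise let $\tilde\kappa(X,P,P')$ be the point mass at a new symbol $\bot$. By~\eqref{eq:bounds} and Markov's inequality, the triple $(X,P,Q)$ falls in the second case with negligible probability.

Starting from $(X,Y,P,Q,W)$, perform the following steps independently for $j=3,\dots,s$.
\begin{enumerate}
\item Choose a uniform block $B_j$. For each $z\in B_j$, draw a type $P_{j,z}$ from $\pi_z$.
\item For each $z\in B_j$, draw $w_{j,z}$ from $\tilde\kappa(X,P,P_{j,z})$ and $w'_{j,z}$ from $\tilde\kappa(Y,Q,P_{j,z})$.
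\item Choose $z_j$ uniformly in $N_G(x)\cap N_G(y)\cap B_j$.
\end{enumerate}
All draws use fresh randomness. Let $R$ record the outcomes of the first step, so $R$ is independent of $(X,Y,P,Q,W)$. Put
\[
\mathbf z=(z_j)_j,\qquad\mathbf P=(P_{j,z_j})_j,\qquad\mathbf w=(w_{j,z_j})_j,\qquad\mathbf w'=(w'_{j,z_j})_j.
\]
The \emph{context} is $\Gamma=(P,Q,W,\mathbf P,\mathbf w,\mathbf w')$. It contains a \emph{first star}, with centre $P$ and samples $(Q,W)$ and $(P_{j,z_j},w_{j,z_j})$, and in the same way a \emph{second star} with centre $Q$. The context of the pair $1,2$ in a blueprint is
\[
\big(P_1,P_2,W_{12},(P_j)_{j\ge3},(W_{1j})_{j\ge3},(W_{2j})_{j\ge3}\big),
\]
and the contexts of the other pairs are defined likewise.

\begin{claim}\label{cl:half}
The joint law of $X$ and the first star of $\Gamma$ is close to the law of the star experiment. The same holds for $Y$ and the second star.
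\end{claim}

\begin{proof}
We first apply Lemma~\ref{lem:sample} to $z_j$, with
\[
V=(X,P,Q,W,z_3,\dots,z_{j-1}),\qquad T=N_G(x)\setminus\{y\},\qquad S=N_G(x)\cap N_G(y).
\]
By the definition of $\Omega$, each element of $S$ is chosen with probability $(1+O(\delta))/(p|T|)$.

For a fixed vertex $v$, the law of $G-v$ given $X_v$ has expected divergence $O(t+\ell)=O(t)$ from $G(n-1,p)$, by~\eqref{eq:cond}. By~\eqref{eq:shearer}, the expected divergences of the neighbourhoods in $G-v$ also sum to $O(t)$, and restricting a neighbourhood to $T$ can only decrease its divergence. Summing over $v$, with weight $1/(2m)$ for each ordered edge, we obtain
\[
\E\,\KL\big(\law(S\mid X,y)\,\|\,\Bin(T,p)\big)=O(nt/m)=O(p^2n^{1-\eps}).
\]
As $S$ is determined by $(X,Y)$, conditioning on the rest of $V$ adds at most
\[
\I(Q;Y)+\I(W;X,Y\mid P,Q)+s\log n=O(C/b).
\]
The total is a negligible fraction of $p^2n$, so the lemma applies. Hence, up to a negligible error, the $z_j$ are independent and uniform in $N_G(x)$ given $(X,P,Q,W)$.

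In the star experiment, the vertex of each sample is also uniform in $N_G(x)$. Its type is nearly drawn from the corresponding $\pi_z$, by Claim~\ref{cl:types}. Its key is drawn from $\tilde\kappa$, except with negligible probability. This proves the first assertion, and the second follows by symmetry.
\end{proof}

\begin{claim}\label{cl:gain}
The quantities $\I(X,\mathbf w;\mathbf w'\mid P,Q,W,\mathbf P)$ and $\E\gain(\law(X,Y\mid\Gamma))$ are negligible, and $\I(X;Y\mid\Gamma)=O(Cn^{-\eps})$.
\end{claim}

\begin{proof}
For each value of $\Gamma$, choose a channel attaining the maximum in $\gain(\law(X,Y\mid\Gamma))$, and let $V$ be its output. Exchanging the two ends of the edge pairs up the values of $\Gamma$, with no fixed points since $x\ne y$. So we may make these choices invariant under the exchange. Write $\Gamma_0=(P,Q,W)$ and
\begin{align*}
I_0&=\I(X;Y\mid\Gamma_0),&I_1&=\I(X;Y\mid\Gamma_0,\mathbf P),\\
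I_2&=\I(X;Y\mid\Gamma),&I_3&=\I(X;Y\mid\Gamma,V).
\end{align*}
The expected gain is $I_2-I_3\ge0$. Given $(\Gamma_0,\mathbf P)$, the tuple $\mathbf w$ is generated from $X$ and $\mathbf w'$ is generated from $Y$. So~\eqref{eq:local} gives
\[
I_1-I_2\ge\I(X;\mathbf w'\mid\Gamma_0,\mathbf P)=\I(X,\mathbf w;\mathbf w'\mid\Gamma_0,\mathbf P).
\]
In view of~\eqref{eq:bounds}, it suffices to prove that $I_1\le I_0$ and $I_0\le I_3$, up to negligible errors.

The tuple $\mathbf P$ determines $\mathbf z$ and is generated from it, so $I_1=\I(X;Y\mid\Gamma_0,\mathbf z)$. By~\eqref{eq:inter},
\[
I_1-I_0=\Ent(\mathbf z\mid X,\Gamma_0)+\Ent(\mathbf z\mid Y,\Gamma_0)-\Ent(\mathbf z\mid X,Y,\Gamma_0)-\Ent(\mathbf z\mid\Gamma_0).
\]
Up to $O(\delta)$, each of the first two entropies is at most $(s-2)\log(pn)$, and the third is $(s-2)\log(p^2n)$. By Claims~\ref{cl:star} and~\ref{cl:half}, the law of $\mathbf z$ given $\Gamma_0$ is close on average to the uniform law on $[n]^{s-2}$. On a set of size $n^{O(1)}$, a change of $\eta\le1/2$ in total variation changes the entropy by $O(\eta\log(n/\eta))$. So the fourth entropy is $(s-2)\log n$, up to a negligible error. The main terms cancel, which proves the first inequality.

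For the second, let $M=(w_{j,z})_{j,z}$ and $M'=(w'_{j,z})_{j,z}$. For each fixed value of $R$, the types $P^+=(P,M)$ and $Q^+=(Q,M')$ and the key $W^+=(W,\mathbf z,V)$ form a summary. We bound the three terms of its cost, averaged over $R$.

The tuple $(R,P^+,Q^+,W^+)$ consists of $(\Gamma,V)$ and of the entries $P_{j,z}$, $w_{j,z}$ and $w'_{j,z}$ with $z\ne z_j$. Here we use that $z_j$ determines its block $B_j$. Given $(X,Y,\Gamma,V)$, these entries $P_{j,z}$ still have their original laws $\pi_z$. Once they are revealed, the remaining $w_{j,z}$ are generated from $(X,P)$ and the remaining $w'_{j,z}$ from $(Y,Q)$. By~\eqref{eq:local},
\[
\I(X;Y\mid R,P^+,Q^+,W^+)\le I_3.
\]
By~\eqref{eq:local} again, and by counting the values of $\mathbf z$ and $V$,
\[
\I(W^+;X,Y\mid R,P^+,Q^+)\le\I(W;X,Y\mid P,Q)+s\log n+D+1.
\]
Finally, $\tilde\kappa(X,P,P')$ always has divergence at most $J+1$ from the average of $\kappa(P,P')$ and the point mass at $\bot$, and this average does not depend on $X$. Hence
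\[
\I(P^+;X\mid R)\le\I(P;X)+s(L+1)(J+1).
\]
Our summary has cost within $b$ of the infimum, so $I_0\le I_3+O(b+aD+bLJ)$. As $bJ=a$, the error is negligible by~\eqref{eq:negl}.
\end{proof}

\paragraph{Finding the clique.}
By Claim~\ref{cl:gain}, the tuples $\mathbf w$ and $\mathbf w'$ are nearly independent given $(P,Q,W,\mathbf P)$. In a blueprint, the corresponding tuples are exactly conditionally independent. By Claims~\ref{cl:star} and~\ref{cl:half}, each star of $\Gamma$ is close in law to a star of a blueprint. It follows that $\Gamma$ is close in law to the context of any given pair in a blueprint.

Claim~\ref{cl:gain} also shows that $\I(X;\mathbf w'\mid P,Q,W,\mathbf P,\mathbf w)$ is negligible. So $\law(X\mid\Gamma)$ is close on average to the law of $X$ given the first star $\sigma$ alone, and hence to $\mu_\sigma$ by Claim~\ref{cl:half}. By symmetry, the same holds for $Y$ and the second star.

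By Markov's inequality and a union bound over the $\binom s2$ pairs, we can now fix a blueprint, with stars $\sigma_1,\dots,\sigma_s$, such that the following holds for all $i<j$. The context of $i,j$ is a possible value of $\Gamma$, and the law $\nu_{ij}$ of $(X,Y)$ given this value has
\begin{itemize}
\item marginals at distance $o(1)$ from $\mu_{\sigma_i}$ and $\mu_{\sigma_j}$,
\item mutual information $o(C)$, and
\item $\gain(\nu_{ij})=o(1)$.
\end{itemize}
Lemma~\ref{lem:extract} gives a function that is spread with respect to $\mu_{\sigma_i},\mu_{\sigma_j}$ and vanishes outside the support of $\nu_{ij}$. By Lemma~\ref{lem:count}, there are $s$ labels any two of which form a possible value of $(X,Y)$. Thus any two of them label the ends of an edge in some graph of $\Omega$. Their second coordinates are therefore pairwise adjacent vertices of $U$.
\end{proof}

We pass from cliques to arbitrary induced subgraphs by taking a product.

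\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $r\ge58$ and $c'$ with $c<c'<\frac{r-57}{13(r-1)}$. By Ramsey's theorem, all but finitely many graphs $H$ have a clique or an independent set of size $r$. Taking complements if necessary, we may assume that $H$ contains $K_r$. Let $V(H)=[s]$, and let $U$ be $n$-universal for the $H$-free graphs, with at most $2^{n^{1+c}}$ vertices. Then every $K_r$-free graph on at most $n$ vertices is an induced subgraph of $U$. We show that $U$ contains an induced copy of $H$.

Define a graph $U'$ on $V(U)^s$ as follows. Two distinct tuples $(u_i)$ and $(v_i)$ are adjacent if, for all $i\ne j$, the vertices $u_i$ and $v_j$ are distinct, and are adjacent in $U$ exactly when $ij\in E(H)$.

Let $G$ be a $K_r$-free graph on $n'=\lfloor n/s\rfloor$ vertices. Consider the graph on $V(G)\times[s]$ in which $(x,i)$ and $(y,j)$ are adjacent when $xy\in E(G)$ and $ij\in E(H)$. It is $K_r$-free, so it has an induced embedding $\varphi$ in $U$. Then $x\mapsto(\varphi(x,i))_{i\in[s]}$ is a homomorphism from $G$ to $U'$.

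For large $n$, the graph $U'$ has at most $2^{(n')^{1+c'}}$ vertices, so it contains $K_s$ by Theorem~\ref{thm:clique}. Taking the $i$-th coordinate of the $i$-th vertex of this clique, for each $i$, gives an induced copy of $H$ in $U$.
\end{proof}

\section{Triangle-Free Graphs and Posets}\label{sec:posets}

We use two known results. The first is a standard consequence of the Regularity Lemma (see~\cite{FZ}): for every $\eta>0$ there is a $k$ such that every $n$-vertex triangle-free graph, after the deletion of at most $\eta n^2$ edges, has a homomorphism to a triangle-free graph on at most $k$ vertices. The second is that every $n$-vertex triangle-free graph has an orientation with out-degrees at most $\lceil n/4\rceil$. This follows from Mantel's theorem and~\cite[Lemma~3.1]{AT}.

As in~\cite{BEGS}, we share the dense pairs between their ends along such an orientation. As in~\cite{BGS}, a small set of exceptional vertices is recorded by everyone.

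\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
There are $2^{\lfloor n^2/4\rfloor}$ bipartite graphs on $[n]$ with a fixed balanced bipartition. Each is determined by its embedding in a universal graph, which gives the lower bound.

For the upper bound, fix $0<\eps<1/2$, and take $k$ for $\eta=\eps^2/2$. A \emph{frame} consists of a set $Z\subseteq[n]$ with $|Z|\le\eps n$ and a graph $B$ on $[n]$, obtained from a triangle-free graph on at most $k$ vertices by blowing up its vertices into intervals. For each such $B$, fix an orientation with out-degrees at most $\lceil n/4\rceil$.

Given a frame and distinct $x,y\in[n]$, say that $x$ \emph{records} $y$ in either of the following cases:
\begin{itemize}
\item $y\in Z$;
\item $x,y\notin Z$, and $xy$ is a non-edge of $B$ or is oriented from $x$ to $y$.
\end{itemize}
In every pair, some vertex records the other. In every triple, some vertex is recorded by both others. This is clear if the triple meets $Z$. Otherwise two of its vertices $x,y$ are non-adjacent in $B$, and so record each other. If the third vertex records one of them, we are done, and if not, it is recorded by both.

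We associate a graph with each frame. Its vertices are the pairs $(x,S)$ with $x\in[n]$, $S\subseteq[n]$ and $|S\setminus(Z\cup N_B^+(x))|\le\eps n$. Two vertices $(x,S)$ and $(y,T)$ are adjacent if $x\ne y$, the sets $S$ and $T$ are disjoint, $y\in S$ in case $x$ records $y$, and $x\in T$ in case $y$ records $x$. This graph is triangle-free: in a triangle, an element recorded by the other two would lie in both of their sets.

Let $G$ be a triangle-free graph on $n$ vertices. We can identify $V(G)$ with $[n]$ and choose $B$ so that at most $\eps^2n^2/2$ edges of $G$ lie outside $B$. Let $Z$ be the set of vertices incident with more than $\eps n$ of these edges, so $|Z|\le\eps n$. Map $x$ to $(x,S)$, where $S$ is the set of neighbours of $x$ that $x$ records. Edges are preserved, because their ends have no common neighbour. Non-edges are preserved, because one end records the other.

The disjoint union of the graphs of all frames is thus faithful and $n$-universal. If $q$ is the number of subsets of $[n]$ of size at most $\eps n$, then it has at most $n^{O(1)}q^22^{n/4+\eps n}$ vertices. Letting $\eps$ tend to zero sufficiently slowly completes the proof.
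\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:height}]
The lower bound follows by counting posets of height two as above. For the upper bound, let $U$ be given by Theorem~\ref{thm:triangle}. Order $V(U)\times\{1,2,3\}$ by setting $(u,i)<(v,i+1)$ if $uv\in E(U)$, and $(u,1)<(v,3)$ if $uv\notin E(U)$. This is transitive because $U$ is triangle-free.

Partition a given poset of height at most three into antichains $A_1,A_2,A_3$, with all relations going from lower to higher index. Form a graph by joining the comparable pairs in $A_1\times A_2$ and in $A_2\times A_3$, and the incomparable pairs in $A_1\times A_3$. By transitivity this graph is triangle-free, so it has an induced embedding $\varphi$ in $U$. Sending $x\in A_i$ to $(\varphi(x),i)$ embeds the poset.
\end{proof}

We turn to Theorem~\ref{thm:poset}. The labels are now short enough for Lemma~\ref{lem:pin} to remove almost all dependence, so no keys are needed.

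\begin{proof}[Proof of Theorem~\ref{thm:poset}]
An \emph{arc} of a graph is an edge together with a direction. For a triangle-free graph $F$, define a poset $\Pi(F)$ on the pairs $(e,i)$, where $e$ is an arc of $F$ and $i\in\{1,2,3\}$, as follows.
\begin{itemize}
\item $(e,i)<(e',i+1)$ if the head of $e$ is the tail of $e'$.
\item $(e,1)<(e',3)$ unless the head of $e'$ is the tail of $e$.
\end{itemize}
This is transitive, as $F$ has no closed walk of length three. Let $\mathcal P$ consist of all induced subposets of the posets $\Pi(F)$. An $n$-element member of $\mathcal P$ involves at most $2n$ vertices of $F$. After renaming these, we can label $(e,i)$ by $i$ and the two ends of $e$, using $2\log n+O(1)$ bits.

Fix a small $\eps>0$ and put $N=\lfloor n^{2/3}\rfloor$, $p=N^{-1/2-\eps}$ and $\ell=N^{1/4-2\eps}$. Suppose that a poset $U$ with at most $2^\ell$ elements contains all $n$-element members of $\mathcal P$, and hence all smaller ones. It suffices to reach a contradiction for large $n$.

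For $\alpha,\beta\in U^3$, say that $\alpha$ \emph{links to} $\beta$ if $\alpha_1<\beta_2$, $\alpha_2<\beta_3$ and $\beta_1\not<\alpha_3$. No three triples $\alpha,\beta,\gamma$ link cyclically, since this would give $\alpha_1<\beta_2<\gamma_3$ and $\alpha_1\not<\gamma_3$.

Let $\Omega$ be the set of graphs on $[N]$ in which all degrees are $(1\pm N^{-\eps})pN$ and at most a fraction $N^{-\eps}$ of the edges lie in triangles. Then $G(N,p)\in\Omega$ with probability $1-o(1)$. For each $G\in\Omega$, delete the edges that lie in triangles to obtain $F$, and embed $\Pi(F)$ in $U$. This is possible as $\Pi(F)$ has $O(pN^2)=o(n)$ elements. Label each arc $e$ of $F$ by the triple of images of $(e,1),(e,2),(e,3)$, and label the other arcs of $G$ arbitrarily. If $xy$ and $yz$ are arcs of $F$, then the label of $xy$ links to that of $yz$.

Let $Z=(x,y,\alpha)$ be a uniform arc of $G$ together with its label. Apply Lemma~\ref{lem:pin} with $\theta=N^{-1-\eps}/\ell$, and let $G$ have the resulting law. Its divergence from $G(N,p)$ is $O(\ell/\theta)=O(pN^{2-2\eps})$.

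For each vertex $v$, independently choose a uniform arc leaving $v$. Let $M_v$ be this arc together with its label, and let $q_v$ be the law of $M_v$. The tuple $M=(M_v)_v$ has entropy $O(N\ell)$, so $\I(M;Z)=O(N^{-\eps})$. Therefore the law of $(Z,M_y)$ is close to that of $Z$ followed by a fresh sample from $q_y$.

As the degrees are nearly equal, $Z$ is close in law to a sample from $q_v$ for a uniform $v$. By~\eqref{eq:shearer} and Lemma~\ref{lem:sample}, the head of such a sample is nearly uniform given $v$. Let $q_{vw}$ be the law of the label under $q_v$, given that the head is $w$. We conclude that $(Z,M_y)$ is close in law to the outcome of choosing $x,y,z$ independently and uniformly, and then drawing labels independently from $q_{xy}$ and $q_{yz}$.

Given $G$, each of the arcs of $Z$ and $M_y$ is uniformly distributed, so both lie in $F$ with probability $1-o(1)$. In that case the first label links to the second. Now choose $x,y,z$ independently and uniformly, and draw $\alpha,\beta,\gamma$ independently from $q_{xy},q_{yz},q_{zx}$. Each of the three cyclic links holds with probability $1-o(1)$, which is a contradiction.
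\end{proof}

\section{Conclusion}\label{sec:ccl}

For all but finitely many $H$, faithful universal graphs for the $H$-free graphs are superexponentially large, whereas unrestricted ones meet the counting bound. The constants $58$ and $1/13$ come from several polynomial losses in Section~\ref{sec:main}, and we do not expect either to be optimal.

\begin{problem}
Do $K_4$-free graphs have faithful $n$-universal graphs on $2^{O(n)}$ vertices?
\end{problem}

\begin{problem}
Is it true that for every $\eps>0$ there is an $r$ such that faithful $n$-universal graphs for $K_r$-free graphs need $2^{n^{2-\eps}}$ vertices for large $n$?
\end{problem}

A positive answer to the second problem would mean that the disjoint union of all $K_r$-free graphs is not far from the best construction.

The question of Hamkins remains open for posets of height four or more. The proof of Theorem~\ref{thm:triangle} rests on the fact that every triple has a member recorded by the other two. Four elements may instead record each other along a directed cycle, and our argument does not handle this case. The lower bounds do not settle the question either, since the Boolean lattice on $2^n$ elements contains every $n$-element poset and the class in Theorem~\ref{thm:poset} is far from extremal.

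\end{document}
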